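\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fz}{\mathfrak z}
\newcommand{\oX}{\overline X}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tE}{\widetilde E}
\newcommand{\tK}{\widetilde{\mathsf K}}
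\newcommand{\halpha}{\widehat\alpha}
\newcommand{\sC}{\mathsf c}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
\newcommand{\rZ}{\mathrm Z}
\newcommand{\ZGW}{\mathrm Z'_{\mathrm{GW}}}
\newcommand{\ZPT}{\mathrm Z_{\mathrm{PT}}}
\newcommand{\Zexc}{\mathrm Z_{\mathrm{exc}}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hilb}{Hilb}

\title[GW/PT correspondence under conifold transitions]
{Gromov--Witten/Pandharipande--Thomas correspondence under conifold
transitions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a projective conifold transition of threefolds, Lin and Wang proved that
the Gromov--Witten/Pandharipande--Thomas correspondence with stationary
descendents passes from the resolution to the smoothing. We give a shorter
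proof of their theorem. It uses no known case of the correspondence and no
correspondence for relative invariants.
\end{abstract}

\maketitle

\section{Introduction}

Curves on a smooth projective threefold $M$ can be counted as maps, which gives
Gromov--Witten (GW) theory, or as sheaves, which gives Donaldson--Thomas (DT)
and Pandharipande--Thomas (PT) theories. Maulik, Nekrasov, Okounkov and
Pandharipande \cite{MNOPI,MNOPII} predicted that the answers determine one
another. When $M$ is Calabi--Yau, the stable pair form of the prediction
\cite{PT09} says that the PT series of a curve class $\beta$ is a rational
function of $q$, and that
\[
  \ZPT(M;q)_\beta=\ZGW(M;u)_\beta\qquad\text{for } -q=e^{iu}.
\]
On other threefolds one needs insertions, and descendent insertions must first
be transformed by a universal rule $\tau\mapsto\overline\tau$
(Conjecture~\ref{conj:corr}).

Pandharipande and Pixton constructed this rule and established the resulting
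correspondence for
\begin{enumerate}[(i)]
  \item toric threefolds \cite{PP14};
  \item even insertions on complete intersections in products of projective
  spaces that are Fano or Calabi--Yau \cite{PP17}.
\end{enumerate}
Oberdieck \cite{Obe21} allowed odd classes on Fano complete intersections.
Without descendents, the correspondence was proved by Pardon \cite{Par23} when
$-K_M$ is nef, and by Maulik and Ranganathan \cite{MR26} for toric pairs.
Anderson and Joyce \cite{AJ26} proved that descendent PT series are rational in
superpositive curve classes.

This paper concerns a theorem of Lin and Wang that needs no positivity. In a
\emph{conifold transition} $X\nearrow Y$, the threefold $X$ degenerates to a
nodal threefold $\oX$, and $\psi\colon Y\to\oX$ is a small resolution.

\begin{theorem}[{\cite[Thm.\ 3.2]{LinWang}; see Theorem~\ref{thm:main}}]
\label{thm:intro}
In a projective conifold transition $X\nearrow Y$, rationality of the PT series
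and the GW/PT correspondence pass from $Y$ to $X$ for all products of
$\tau_0(1)$ and descendents of even classes of positive degree on the total
space of the degeneration.
\end{theorem}

We deduce it from one identity (Proposition~\ref{prop:key}), which holds in
each of the two theories separately:
\begin{equation}\label{eq:intro}
  \rZ(X\mid\sT)=\psi_*\,\frac{\rZ(Y\mid\sT)}{\Zexc(Y)}.
\end{equation}
Here $\sT$ is a stationary insertion, and $\Zexc(Y)$ counts the curves
contracted by $\psi$.

The geometry behind \eqref{eq:intro} is not new. Like Lin and Wang, we
degenerate $X$ and $Y$ to unions with a common component $\tY$, and discard
most terms of the degeneration formula for dimension reasons. This method is
due to Li and Ruan \cite{LR01}; see \cite{LY05,LLW18} for its algebraic form,
and Hu and Li \cite{HL12} for DT theory. Division by the exceptional series is
familiar from flop formulas \cite{HL12,Toda13,Ke16}, and Ke \cite{Ke16} used
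such a formula to carry the GW/DT correspondence for primary insertions and
point descendents across flops. The Calabi--Yau PT case of \eqref{eq:intro}
appears in \cite[\S4.3]{LinWang}.

The only earlier proof of Theorem~\ref{thm:intro} known to us is the original
one. We shorten it in three ways.
\begin{enumerate}[(1)]
  \item \emph{No known case of the correspondence is used.} The degeneration of
  $Y$ produces a local factor. Lin and Wang convert it, by a third
  degeneration, into the series of a toric threefold, and then invoke toric
  rationality and the toric correspondence. We identify it with $\Zexc(Y)$, as
  is done for DT theory in \cite{HL12,Ke16}. The hypothesis on $Y$ then applies
  to it directly.
  \item \emph{No relative correspondence is used.} The original proof passes
  through a descendent correspondence for $\tY$ relative to a divisor, whose
  formulation needs logarithmic Chern classes and relative diagonals. We
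  observe that a class of positive degree can be given compact support in an
  open set shared by $X$ and $Y$, and that the rule $\tau\mapsto\overline\tau$
  can be carried out inside this set (Lemma~\ref{lem:local}). So
  $\overline\tau$ is the same ordinary insertion on both threefolds.
  \item \emph{One dimension count serves both theories and both degenerations}
  (Lemma~\ref{lem:product}). One ample divisor on $\tY$ then gives both the
  finiteness of \eqref{eq:intro} and the identification in (1). The invariant
  cycle theorem, the Gysin map and the finiteness results quoted in
  \cite{LinWang} are not needed.
\end{enumerate}

Section~\ref{sec:curve} sets up the two theories and states the facts about
them that we quote. The proof occupies Section~\ref{sec:proof}, and
Section~\ref{sec:app} records some consequences.

\begin{notation*}
Cohomology has rational coefficients, and cohomology classes are homogeneous.
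We abbreviate $H_2(M,\bZ)/\mathrm{tors}$ to $H_2(M)$, write $\NE(M)$ for its
monoid of effective classes (including $0$), and put
$\sC_\beta=\int_\beta c_1(T_M)$. A map $f$ acts on generating series by
$f_*v^\beta=v^{f_*\beta}$.
\end{notation*}

\section{Gromov--Witten and stable pair theories}\label{sec:curve}

Throughout this section, $M$ denotes a smooth complex projective threefold.
Our conventions are those of \cite[\S0 \& \S1]{PP14}.

\subsection{Descendent invariants}
\subsubsection{Absolute series}
An \emph{insertion} is a polynomial in supercommuting symbols
$\tau_m(\gamma)$, where $m\geqslant0$ and $\gamma\in H^*(M)$. Its coefficients
lie in $\bQ[i](\!(u)\!)$ for GW theory and in $\bQ$ for PT theory. For a
monomial $\sT=\prod_{a=1}^r\tau_{m_a}(\gamma_a)$, put
\begin{align*}
  \ZGW(M\mid\sT)_\beta
  &=\sum_g u^{2g-2}\int_{[\oM'_{g,r}(M,\beta)]^\vir}
    \prod_{a=1}^r c_1(\mathbb L_a)^{m_a}\,\ev_a^*\gamma_a,\\
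  \ZPT(M\mid\sT)_\beta
  &=\sum_n q^n\int_{[P_n(M,\beta)]^\vir}
    \prod_{a=1}^r
    \pi_{P*}\bigl(\ch_{m_a+2}(\mathbb F)\cdot\pi_M^*\gamma_a\bigr),
\end{align*}
and extend linearly. The space $\oM'_{g,r}(M,\beta)$ parametrizes stable maps
whose domain may be disconnected but has no contracted connected component, and
the $\mathbb L_a$ are its cotangent lines. The space $P_n(M,\beta)$
parametrizes stable pairs, and $\mathbb F$ is the universal sheaf on
$P_n(M,\beta)\times M$. In class $\beta=0$ only the empty curve contributes, so
both series equal the constant term of $\sT$.

The letter $\rZ$ stands for either theory, and
\[
  \rZ(M\mid\sT)=\sum_{\beta\in\NE(M)}\rZ(M\mid\sT)_\beta\,v^\beta .
\]
Only finitely many effective classes have a given degree with respect to an
ample divisor. Hence such series can be multiplied, and those with constant
term $1$ are invertible.

Let $\partial$ be the derivation with
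$\partial\tau_m(\gamma)=\tau_{m-1}(\gamma)$, where $\tau_{-1}=0$. Then
\begin{equation}\label{eq:string}
  \ZGW(M\mid\tau_0(1)\,\sT)=\ZGW(M\mid\partial\sT),
  \qquad
  \ZPT(M\mid\tau_0(1)\,\sT)=0 .
\end{equation}
The first identity is the string equation \cite[\S26.3]{HKK03}; it has no
exceptional terms because no connected component is contracted. The second
holds because $\tau_0(1)$ is a class of degree $-2$ on $P_n(M,\beta)$.

\subsubsection{Relative series}\label{sec:relative}
Suppose $E=E_1\sqcup\dots\sqcup E_k$ is a smooth divisor in $M$ with connected
components $E_j$. A boundary condition along $E_j$ is a partition $\eta_j$ of
$\beta\cdot E_j$ whose parts are weighted by elements of a basis of $H^*(E_j)$.
Both theories have relative series
$\rZ(M/E\mid\sT\mid\eta_1,\dots,\eta_k)_\beta$ \cite{Li02,LW15}, with the same
convention in class $0$. We need only two facts about their definition, for
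connected $E$ and $\sT=1$ (see \cite[\S3]{MNOPII} and \cite[\S1.1]{PP14}).
\begin{itemize}
  \item In GW theory, one integrates a class pulled back from $E^{\ell(\eta)}$
  over a virtual class of dimension $\sC_\beta+\ell(\eta)-|\eta|$.
  \item In PT theory, one integrates a class pulled back from $\Hilb(E,|\eta|)$
  over a virtual class of dimension $\sC_\beta$.
\end{itemize}
Here $|\eta|$ is the size of $\eta$ and $\ell(\eta)$ is its length. We collect
the series with empty boundary conditions in
\[
  \rZ(M/E\mid\sT)
  =\sum_{\substack{\beta\in\NE(M)\\ \beta\cdot E_j=0\text{ for all }j}}
   \rZ(M/E\mid\sT\mid\varnothing,\dots,\varnothing)_\beta\,v^\beta .
\]

\subsection{The correspondence}
For nonempty partitions $\alpha$ and $\halpha$, Pandharipande and Pixton
\cite[\S0.5]{PP14} define a universal polynomial $\tK_{\alpha,\halpha}$ in
$c_1,c_2,c_3$ with coefficients in $\bQ[i](\!(u)\!)$. When $c_n$ is given
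degree $n$, it is homogeneous of degree
\begin{equation}\label{eq:degree}
  |\alpha|-2\ell(\alpha)-|\halpha|-\ell(\halpha)+3
\end{equation}
by \cite[(59) \& Prop.\ 24]{PP14}, and so it vanishes if this number is
negative. Substituting $c_n=c_n(T_M)$ gives a class $\tK_{\alpha,\halpha}(M)$.

Let $\delta\colon M\to M^\ell$ be the small diagonal, where
$\ell=\ell(\halpha)$. If $\delta_*\gamma$ has K\"unneth decomposition
$\sum\theta_1\otimes\dots\otimes\theta_\ell$, set
\[
  \tau_{[\halpha]}(\gamma)
  =\sum\tau_{\halpha_1-1}(\theta_1)\cdots\tau_{\halpha_\ell-1}(\theta_\ell).
\]
The transform of $\tau=\prod_{a=1}^r\tau_{\alpha_a-1}(\gamma_a)$, for even
classes $\gamma_a$, is
\begin{equation}\label{eq:bar}
  \overline\tau_M=\sum_{\Pi}\ \prod_{S\in\Pi}\
  \sum_{0<|\halpha|\leqslant|\alpha_S|}
  \tau_{[\halpha]}\bigl(\tK_{\alpha_S,\halpha}(M)\cdot\gamma_S\bigr).
\end{equation}
In this formula $\Pi$ runs over the set partitions of $\{1,\dots,r\}$, while
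$\alpha_S=(\alpha_a)_{a\in S}$ and $\gamma_S=\prod_{a\in S}\gamma_a$.

\begin{conjecture}[\cite{PT09v}]\label{conj:rat}
Every series $\ZPT(M\mid\tau)_\beta$ lies in $\bQ(q)\subset\bQ(\!(q)\!)$.
\end{conjecture}

\begin{conjecture}[\cite{PP14}]\label{conj:corr}
For all $\tau$ as above and all $\beta$, the substitution $-q=e^{iu}$ gives
\[
  (-q)^{-\sC_\beta/2}\,\ZPT(M\mid\tau)_\beta
  =(-iu)^{\sC_\beta}\,\ZGW(M\mid\overline\tau_M)_\beta .
\]
\end{conjecture}

Both statements include the case $r=0$, where $\tau=\overline\tau_M=1$. Both
are trivially true for $\beta=0$.

\subsection{The degeneration formula}
A \emph{simple degeneration} $M\leadsto M_0\cup M_1\cup\dots\cup M_k$ is a flat
projective family $W\to\Delta$ over a disk, with $W$ smooth, of the following
kind. The fibers over $\Delta\setminus\{0\}$ are smooth, and $M$ is one of
them. The central fiber is reduced, with smooth components $M_0,\dots,M_k$. The
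components $M_1,\dots,M_k$ are disjoint, and each of them meets $M_0$
transversally in a connected surface $E_j=M_0\cap M_j$. Put
$E=\bigsqcup_jE_j$. We assume that $E$ has no odd cohomology.

We quote the degeneration formula in the case where every insertion falls on
$M_0$. It is proved in \cite{Li02,AF16} for stable maps and in
\cite{LW15,MPT10} for stable pairs; see \cite[\S1.2]{PP14} for its form in
terms of series.\footnote{These references work over an algebraic curve. Like
\cite{LinWang}, we apply them over a disk. This is harmless for the families of
Section~\ref{sec:proof}, since $\cY$ is defined over $\mathbb A^1$ and $\fX$
can be made algebraic. Indeed, lift $\Delta$ to a resolution $B$ of the Zariski
closure of its image in the Hilbert scheme, and replace it by an algebraic
curve in $B$ with the same $1$-jet at $0$. The total space stays smooth along
$\oX$. The old and new general fibers are joined through smooth fibers over a
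small ball in $B$, so their invariants agree.}

\begin{theorem}\label{thm:deg}
Let $\sT$ be an insertion formed from classes on $W$ that restrict to zero on
$M_1,\dots,M_k$. In either theory, after all exponents are pushed forward to
$H_2(W)$,
\[
  \rZ(M\mid\sT)=\sum
  \rZ(M_0/E\mid\sT\mid\eta_1,\dots,\eta_k)_{\beta_0}\,v^{\beta_0}
  \prod_{j=1}^k w(\eta_j)\,
  \rZ(M_j/E_j\mid1\mid\eta_j^\vee)_{\beta_j}\,v^{\beta_j}.
\]
The sum is over effective classes $\beta_0,\dots,\beta_k$ and boundary
conditions with $|\eta_j|=\beta_0\cdot E_j=\beta_j\cdot E_j$. The condition
$\eta^\vee$ has the parts of $\eta$ and the Poincar\'e dual weights. The factor
$w(\eta)$ is $\fz(\eta)u^{2\ell(\eta)}$ in GW theory and
$(-1)^{|\eta|-\ell(\eta)}\fz(\eta)q^{-|\eta|}$ in PT theory, where $\fz(\eta)$
is $|\Aut(\eta)|$ times the product of the parts. In particular
$w(\varnothing)=1$.
\end{theorem}

The dimension argument of \cite{LR01,HL12} takes the following form.

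\begin{lemma}\label{lem:product}
If moreover $c_1(T_{M_j})=3[E_j]$ for $1\leqslant j\leqslant k$, then, with
exponents in $H_2(W)$,
\[
  \rZ(M\mid\sT)=\rZ(M_0/E\mid\sT)\prod_{j=1}^k\rZ(M_j/E_j\mid1).
\]
\end{lemma}

\begin{proof}
Consider a term of Theorem~\ref{thm:deg} with $d=|\eta_j|>0$ for some $j$. Then
$\sC_{\beta_j}=3d$. By \S\ref{sec:relative}, the virtual dimension on $M_j/E_j$
is $2d+\ell(\eta_j)$ in GW theory and $3d$ in PT theory, so it exceeds $2d$.
The integrand is pulled back from $E_j^{\ell(\eta_j)}$ or $\Hilb(E_j,d)$, which
have dimension at most $2d$. Hence the term vanishes.
\end{proof}

\section{Main theorem}\label{sec:proof}

\begin{definition}
A \emph{projective conifold transition} $X\nearrow Y$ consists of two pieces of
data. The first is a flat projective family of threefolds
$\pi\colon\fX\to\Delta$ with smooth total space and general fiber $X$, whose
central fiber $\oX$ is smooth except for ordinary double points
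$p_1,\dots,p_k$. The second is a projective small resolution
$\psi\colon Y\to\oX$.
\end{definition}

We use the same symbol for a class or an insertion on $\fX$ and for its
pullbacks.

\begin{theorem}[Lin--Wang]\label{thm:main}
Let $X\nearrow Y$ be a projective conifold transition and
$0\neq\beta\in\NE(X)$. Let $\tau=\prod_{a=1}^r\tau_{\alpha_a-1}(\gamma_a)$,
where the $\gamma_a\in H^*(\fX)$ are even, and $\alpha_a=1$ whenever $\gamma_a$
has degree $0$.
\begin{enumerate}[(a)]
  \item If $Y$ satisfies Conjecture~\ref{conj:rat}, then
  $\ZPT(X\mid\tau)_\beta\in\bQ(q)$.
  \item If $Y$ also satisfies Conjecture~\ref{conj:corr}, then for $-q=e^{iu}$,
  \[
    (-q)^{-\sC_\beta/2}\,\ZPT(X\mid\tau)_\beta
    =(-iu)^{\sC_\beta}\,\ZGW(X\mid\overline\tau_X)_\beta .
  \]
\end{enumerate}
\end{theorem}

By deformation invariance we may shrink $\Delta$, and we may assume
$k\geqslant1$. Call an insertion \emph{stationary} if it is a polynomial in the
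symbols $\tau_m(\gamma)$ with $\gamma\in H^{>0}(\fX)$. The constant $1$ is
stationary. Odd classes are allowed here, because they can arise from the
diagonals in \eqref{eq:bar}.

\subsection{A common open set and two degenerations}\label{sec:geometry}
We recall the classical picture of a conifold transition; see
\cite[\S1]{Cle83}, \cite[Ch.\ 2]{Voisin} and \cite{LY05,LLW18}.

For small $\Delta$ there is a deformation retraction $\fX\to\oX$. Its
restriction to $X$ collapses $k$ disjoint $3$-spheres to the nodes, and is an
orientation-preserving homeomorphism over
\[
  U=\oX\setminus\{p_1,\dots,p_k\}.
\]
Thus $U$ is an open subset of both $X$ and $Y$. Collapsing $3$-spheres does not
change $H_2$, so we identify
\[
  H^*(\fX)=H^*(\oX),\qquad H_2(X)=H_2(\fX)=H_2(\oX),
\]
and regard $\psi_*$ as a map $H_2(Y)\to H_2(X)$. Both $X$ and $U$ have trivial
normal bundle in $\fX$, so their Chern classes are restricted from $c(T_\fX)$.
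Also $K_Y=\psi^*(K_\fX|_{\oX})$, because $\psi$ is small. Therefore
\begin{equation}\label{eq:chern}
  c(T_X)|_U=c(T_U)=c(T_Y)|_U,
  \qquad
  \sC_{\beta'}=\sC_{\psi_*\beta'}\quad\text{for }\beta'\in H_2(Y).
\end{equation}

Each $C_j=\psi^{-1}(p_j)$ is a smooth rational curve with normal bundle
$\cO(-1)^{\oplus2}$. The blow-up $\phi\colon\tY\to Y$ of these curves is also
the blow-up of $\oX$ at its nodes. Its exceptional divisor $E$ has components
$E_j\cong\bP^1\times\bP^1$. Two simple degenerations have $M_0=\tY$.
\begin{itemize}
  \item Near $p_j$ we have $\pi=z_1^2+\dots+z_4^2$ in suitable coordinates.
  Make the base change $\pi=s^2$ and blow up the $k$ singular points. The
  resulting family $\cX$ is a degeneration
  $X\leadsto\tY\cup Q_1\cup\dots\cup Q_k$, where
  $Q_j=\{z_1^2+\dots+z_4^2=s^2\}\subset\bP^4$ and $E_j$ is the hyperplane
  section $s=0$. Adjunction gives $c_1(T_{Q_j})=3[E_j]$.
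  \item Blow up $Y\times\Delta$ along the curves $C_j\times\{0\}$. The
  resulting family $\cY$ is a degeneration
  $Y\leadsto\tY\cup\tE_1\cup\dots\cup\tE_k$, where $\tE_j\to C_j$ is the
  projective completion of $\cO(-1)^{\oplus2}$ and $E_j$ is its divisor at
  infinity. The Euler sequence gives $c_1(T_{\tE_j})=3[E_j]$.
\end{itemize}
The maps $\cX\to\fX$ and $\cY\to Y\to\fX$ both restrict to $\psi\phi$ on $\tY$.
They send $Q_j$ and $\tE_j$ to the point $p_j$, so classes in $H^{>0}(\fX)$
vanish on these components. Hence Lemma~\ref{lem:product} applies to both
degenerations, for every stationary insertion.

\subsection{Transfer of the correspondence}
In either theory, set
\[
  \Zexc(Y)=\sum_{\substack{\epsilon\in\NE(Y)\\ \psi_*\epsilon=0}}
  \rZ(Y\mid1)_\epsilon\,v^\epsilon .
\]
This series has constant term $1$.

\begin{proposition}\label{prop:key}
Let $\sT$ be stationary. In either theory, $\rZ(Y\mid\sT)/\Zexc(Y)$ has only
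finitely many nonzero terms over each class in $H_2(X)$, and
\begin{equation}\label{eq:key}
  \rZ(X\mid\sT)=\psi_*\,\frac{\rZ(Y\mid\sT)}{\Zexc(Y)}.
\end{equation}
\end{proposition}

\begin{proof}
For $\beta\in H_2(X)$, let
\[
  \Gamma_\beta=\bigl\{\tilde\beta\in\NE(\tY):
  \psi_*\phi_*\tilde\beta=\beta\ \text{ and }\
  \tilde\beta\cdot E_j=0\text{ for all }j\bigr\}.
\]
Since $-E$ is ample relative to $\oX$, there is an ample divisor $H$ on $\oX$
such that $\phi^*\psi^*H-E$ is ample on $\tY$. Every class in $\Gamma_\beta$
has degree $H\cdot\beta$ with respect to this divisor. Hence
\begin{equation}\label{eq:finite}
  \Gamma_\beta\text{ is finite}\qquad\text{and}\qquad\Gamma_0=\{0\}.
\end{equation}
So the series $\sR(\sT)=\phi_*\rZ(\tY/E\mid\sT)$ is well defined, and it has
finitely many terms over each $\beta$.

Apply Lemma~\ref{lem:product} to $\cX$ and push forward to $\fX$. As $E_j$ is
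ample on $Q_j$, we have $\rZ(Q_j/E_j\mid1)=1$, and therefore
\begin{equation}\label{eq:X}
  \rZ(X\mid\sT)=\psi_*\sR(\sT).
\end{equation}
Apply the lemma to $\cY$ and push forward to $Y$. The group $H_2(\tE_j)$ is
generated by the zero section and a line in a fiber, on which $E_j$ has degrees
$0$ and $1$. So only multiples of the zero section occur in
$\rZ(\tE_j/E_j\mid1)$, and
\begin{equation}\label{eq:Y}
  \rZ(Y\mid\sT)=\sR(\sT)\cdot\sL,
\end{equation}
where $\sL$ is a power series in $v^{[C_1]},\dots,v^{[C_k]}$ that does not
depend on $\sT$.

Now take $\sT=1$ in \eqref{eq:Y}, and keep the terms whose exponents lie in
$\ker\psi_*$. All exponents of $\sL$ lie there. By \eqref{eq:finite}, the only
such term of $\sR(1)$ is its constant term $1$. We obtain $\Zexc(Y)=\sL$. Thus
the quotient in \eqref{eq:key} equals $\sR(\sT)$, and \eqref{eq:X} is the
asserted identity.
\end{proof}

The transforms $\overline\tau_X$ and $\overline\tau_Y$ are built from the Chern
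classes and diagonals of two different threefolds. The next lemma shows that
Proposition~\ref{prop:key} still applies to them.

\begin{lemma}\label{lem:local}
For $\tau$ as in Theorem~\ref{thm:main}, there is a stationary insertion $\sT$
such that $\ZGW(M\mid\overline\tau_M)=\ZGW(M\mid\sT)$ for both $M=X$ and $M=Y$.
\end{lemma}

\begin{proof}
The image of $H_c^*(U)=H^*(\oX,\{p_1,\dots,p_k\})$ in $H^*(\oX)$ is
$H^{>0}(\oX)$. Extension by zero along the open embedding
$\iota\colon U\to M$ factors as
\begin{equation}\label{eq:extension}
  \iota_!\colon H_c^*(U)\twoheadrightarrow H^{>0}(\oX)\longrightarrow H^*(M).
\end{equation}
Consider one of the expressions
$\tau_{[\halpha]}\bigl(\tK_{\alpha_S,\halpha}(M)\cdot\gamma_S\bigr)$ in
\eqref{eq:bar}, and put $\ell=\ell(\halpha)$.

Suppose first that some $\gamma_a$ with $a\in S$ has positive degree. Then
$\gamma_S\in H^{>0}(\oX)$ lifts to a class $\theta\in H_c^*(U)$, and
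\[
  \delta_*\bigl(\tK_{\alpha_S,\halpha}(M)\cdot\iota_!\theta\bigr)
  =\delta_*\iota_!\bigl(\tK_{\alpha_S,\halpha}(U)\cdot\theta\bigr)
  =\iota_!^{\otimes\ell}\,
   \delta_*\bigl(\tK_{\alpha_S,\halpha}(U)\cdot\theta\bigr).
\]
The first equality follows from \eqref{eq:chern} and the projection formula.
The second holds because, under Poincar\'e duality, $\delta_*\iota_!$ and
$\iota_!^{\otimes\ell}\delta_*$ are both the map on homology induced by
$U\to M^\ell$, $x\mapsto(x,\dots,x)$. The class
$\delta_*\bigl(\tK_{\alpha_S,\halpha}(U)\cdot\theta\bigr)$ lies in
$H_c^*(U)^{\otimes\ell}\otimes\bQ[i](\!(u)\!)$ and does not depend on $M$. By
\eqref{eq:extension}, our expression is the pullback of a stationary insertion
that does not depend on $M$.

Suppose instead that every $\gamma_a$ with $a\in S$ has degree $0$. Then all
parts of $\alpha_S$ equal $1$, and the degree \eqref{eq:degree} is
$3-|S|-|\halpha|-\ell$. This is negative unless $|S|=1$ and $\halpha=(1)$, in
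which case it is zero. So our expression is a scalar multiple of $\tau_0(1)$,
and the scalar does not depend on $M$.

Altogether $\overline\tau_M$ is a finite sum $\sum_n\tau_0(1)^n\,\sT_n$, with
each $\sT_n$ stationary and independent of $M$. By \eqref{eq:string} we may
take $\sT=\sum_n\partial^n\sT_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Expand $\Zexc(Y)^{-1}=\sum_\epsilon b_\epsilon v^\epsilon$ by the geometric
series. Only classes with $\psi_*\epsilon=0$ occur. Each $b_\epsilon$ is a
polynomial with integer coefficients in the series $\rZ(Y\mid1)_{\epsilon'}$
with $\psi_*\epsilon'=0$, and this polynomial is the same in both theories.
Taking the coefficient of $v^\beta$ in \eqref{eq:key} gives
\begin{align}
  \ZPT(X\mid\tau)_\beta
  &=\sum_{\psi_*\beta'=\beta}\biggl(\,\sum_{\epsilon+\beta''=\beta'}
    b^{\mathrm{PT}}_\epsilon\,\ZPT(Y\mid\tau)_{\beta''}\biggr),
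    \label{eq:PT}\\
  \ZGW(X\mid\overline\tau_X)_\beta
  &=\sum_{\psi_*\beta'=\beta}\biggl(\,\sum_{\epsilon+\beta''=\beta'}
    b^{\mathrm{GW}}_\epsilon\,\ZGW(Y\mid\overline\tau_Y)_{\beta''}\biggr),
    \label{eq:GW}
\end{align}
with $\beta',\beta'',\epsilon\in\NE(Y)$. For \eqref{eq:PT}, either $\tau$ is
stationary, or it has a factor $\tau_0(1)$ and all terms vanish by
\eqref{eq:string}. For \eqref{eq:GW} we have used Lemma~\ref{lem:local}.

Each bracket is a finite sum, and only finitely many brackets are nonzero by
Proposition~\ref{prop:key}. So \eqref{eq:PT} expresses $\ZPT(X\mid\tau)_\beta$
as a polynomial in finitely many PT series of $Y$. This proves (a).

For (b), note that $\sC_{\epsilon'}=0$ and $\sC_{\beta''}=\sC_\beta$ by
\eqref{eq:chern}. Put $-q=e^{iu}$. Conjecture~\ref{conj:corr} for $Y$, applied
first to the empty insertion and then to $\tau$, gives
\[
  b^{\mathrm{PT}}_\epsilon=b^{\mathrm{GW}}_\epsilon,
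  \qquad
  (-q)^{-\sC_\beta/2}\,\ZPT(Y\mid\tau)_{\beta''}
  =(-iu)^{\sC_\beta}\,\ZGW(Y\mid\overline\tau_Y)_{\beta''}.
\]
After multiplication by $(-q)^{-\sC_\beta/2}$ and $(-iu)^{\sC_\beta}$
respectively, the right sides of \eqref{eq:PT} and \eqref{eq:GW} therefore
agree term by term.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Fano threefolds via toric resolutions}
Known cases of the correspondence enter only when one checks the hypothesis on
a particular $Y$. Smooth projective toric threefolds satisfy
Conjectures~\ref{conj:rat} and~\ref{conj:corr} \cite[\S0.2 \& Thm.\ 7]{PP14}.
Galkin \cite{Gal18} lists $44$ families of non-toric Fano threefolds that have
a conifold transition to such a threefold. Theorem~\ref{thm:main} thus recovers
the following result.

\begin{corollary}[{\cite[Cor.\ 4.2]{LinWang}}]
The threefolds in these $44$ families satisfy Conjectures~\ref{conj:rat}
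and~\ref{conj:corr} for the insertions of Theorem~\ref{thm:main}.
\end{corollary}

\subsection{Concluding remark}
For fixed $\tau$ and $\beta$, the proof uses the hypothesis on $Y$ only for the
insertion $\tau$ in classes over $\beta$, and for the empty insertion in
contracted classes. Moreover, \eqref{eq:PT} places $\ZPT(X\mid\tau)_\beta$ in
the ring generated by these PT series of $Y$. When they are rational, every
pole of $\ZPT(X\mid\tau)_\beta$ is therefore a pole of one of them.

\end{document}
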